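\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Counting non-orientable unicellular maps of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map with a single face is called unicellular. We give an explicit asymptotic equivalent for the number of non-orientable unicellular maps with $n$ edges. It is uniform over all surfaces, from the projective plane to the surface with $n$ cross-caps. We deduce that, when the genus and the number of vertices are both proportional to $n$, a uniform such map converges locally to a supercritical geometric Galton--Watson tree conditioned to survive. These are non-orientable counterparts of results of Angel, Chapuy, Curien and Ray, and of Elvey Price, Fang, Louf and Wallner. The proofs rest on an exact formula in which non-orientability appears as an incomplete beta function multiplying the Harer--Zagier series.
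\end{abstract}

\section{Introduction}

Gluing the sides of a $2n$-gon in pairs produces a closed surface, on which the sides draw a graph with $n$ edges. This embedded graph is a \emph{unicellular map}. Its \emph{type} is the number $h\in\{0,\frac12,1,\ldots,\frac n2\}$ such that the surface has Euler characteristic $2-2h$. We study the number and the local shape of these maps when $h$ is allowed to grow with $n$.

For orientable surfaces, where $h$ is the genus, these questions are well understood. Exact formulas go back to Walsh and Lehman~\cite{WL} and to Harer and Zagier~\cite{HZ}. Using the bijection of Chapuy, F\'eray and Fusy~\cite{CFF}, Angel, Chapuy, Curien and Ray~\cite{ACCR} estimated the number of unicellular maps with $h$ proportional to $n$, and found their local limit. More recently, Elvey Price, Fang, Louf and Wallner~\cite{EFLW} derived bivariate asymptotics, with explicit constants, from the Harer--Zagier recurrence.

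For non-orientable surfaces, there are exact formulas of Goulden and Jackson~\cite{GJ} and of Bernardi~\cite{Be}, and a recurrence of Ledoux~\cite{Le}. When a single type is extracted from them, terms of both signs appear. Bernardi and Chapuy~\cite{BC} found the asymptotic number of maps of any \emph{fixed} type. To our knowledge, neither an equivalent nor a local limit was known when the type tends to infinity.

We solve both problems. Theorem~\ref{thm:asympt} gives one equivalent that is uniform over the whole range $\frac12\le h\le\frac n2$. It implies that, for large integer $h$, non-orientable maps outnumber orientable maps of the same type by a factor of order $4^h\sqrt h$ (Corollary~\ref{cor:ratio}). Theorem~\ref{thm:local} shows that the two families nevertheless have the same local limit.

The proof has two steps. We first turn the Goulden--Jackson formula into a single coefficient extraction (Theorem~\ref{thm:exact}). It contains an incomplete beta function, which is small in the left half of the unit disc and close to an algebraic function in the right half. This reduces the count to the integral of an elementary function along a contour that passes to the right of the origin. The second step, carried out in Section~\ref{sec:integral}, is to estimate that integral in all regimes.

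\section{Preliminary considerations}

\subsection{Maps and gluings}

All maps are \emph{rooted}: a corner is distinguished, together with a local orientation at that corner. The \emph{root edge} is the edge that follows this corner. Cutting the surface along the edges identifies unicellular maps with $n$ edges with the $2^n(2n-1)!!$ gluings of a $2n$-gon whose sides are numbered from the root corner. Here $(2n-1)!!=1\cdot3\cdots(2n-1)$ counts the pairings of the sides, and each pair can be glued in two ways. By Euler's formula, a unicellular map of type $h$ has
\[
v=n+1-2h
\]
vertices. We write $u_h(n)$ and $o_h(n)$ for the numbers of non-orientable and orientable unicellular maps of type $h$ with $n$ edges, and $f_h(n)=u_h(n)+o_h(n)$. These numbers are zero when no such map exists.

\subsection{Known enumerative results}

We use three results. The first is the Harer--Zagier formula~\cite{HZ}:
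\begin{equation}\label{eq:HZ}
O_n(x):=\sum_h o_h(n)x^{v}=(2n-1)!!\sum_{k=0}^n2^k\binom nk\binom x{k+1}
=\frac{(2n-1)!!}{2}\,[z^{n+1}]\Big(\frac{1+z}{1-z}\Big)^x .
\end{equation}
The second is the Goulden--Jackson formula~\cite{GJ}:
\begin{equation}\label{eq:GJ}
\sum_h f_h(n)x^{v}=O_n(x-1)+n!\sum_{k=0}^n2^{2n-k}\sum_{r=0}^n
\binom{n-\frac12}{n-r}\binom{k+r-1}{k}\binom{\frac{x-1}2}{r}.
\end{equation}
The third is the theorem of Bernardi and Chapuy~\cite{BC} on maps of fixed type. Set
\[
\rho_h=\frac{\sqrt3}{2}\sum_{l=0}^{h-1}\binom{2l}{l}16^{-l}\quad\text{if $h$ is an integer},
\qquad \rho_h=1\quad\text{otherwise}.
\]
With its factorials written as Gamma functions, their theorem states that for fixed $h\geq\frac12$,
\begin{equation}\label{eq:BC}
u_h(n)\sim\frac{3^{1/2-h}\rho_h}{2\,\Gamma(h+\frac12)}\;n^{3h-3/2}\,4^n .
\end{equation}
Note that $\rho_h\to1$ as $h\to\infty$.

\subsection{The saddle-point parameters}

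Let $a(w)=\frac12\log\frac{1+w}{1-w}$. This function is analytic off the two real half-lines $|w|\ge1$. For $0<w<1$, the probability distribution that gives mass $w^k/(k\,a(w))$ to each odd $k\ge1$ has mean
\begin{equation}\label{eq:mu}
\mu(w)=\frac{w}{(1-w^2)a(w)}=1+\frac23w^2+O(w^4)
\end{equation}
and variance $w\mu'(w)>0$. Thus $\mu$ increases from $1$ to $\infty$.

Given $n$ and $\frac12\le h\le\frac n2$, put $N=n+1$ and define $\zeta\in(0,1)$ by
\[
\mu(\zeta)=N/v,\qquad\text{that is,}\qquad \mu(\zeta)-1=2h/v .
\]
We then set $\alpha=a(\zeta)$ and
\begin{equation}\label{eq:param}
M=\frac{\alpha^v}{\zeta^{N}},\qquad
\sigma^2=v\zeta\mu'(\zeta)=N\Big(\frac{1+\zeta^2}{1-\zeta^2}-\frac Nv\Big),\qquad
\nu=\frac{v}{2\alpha}=\frac{N(1-\zeta^2)}{2\zeta}.
\end{equation}
The number $M$ is the minimum of $a(w)^vw^{-N}$ on $(0,1)$. Finally, let
\[
S(\nu)=\frac{\nu^{\nu-1/2}e^{-\nu}}{\Gamma(\nu)} .
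\]
By Stirling's formula, $S(\nu)\to1/\sqrt{2\pi}$ as $\nu\to\infty$.

\section{Main results}

\subsection{The exact number of non-orientable unicellular maps}

For $n\ge1$ and real $z$, define
\[
E_n(z)=n\,(1+z^2)^{n-1/2}\int_{-\infty}^z\frac{ds}{(1+s^2)^{n+1/2}} .
\]
This function extends analytically to $|z|<1$. It is characterized by
\begin{equation}\label{eq:E}
(1+z^2)E_n'=(2n-1)zE_n+n,\qquad E_n(0)=\frac{4^n}{2\binom{2n}{n}} .
\end{equation}

\begin{theorem}\label{thm:exact}
For all $n\geq1$,
\[
\sum_h u_h(n)\,x^{n+1-2h}=(2n-1)!!\;[z^n]\,\Big(\frac{1+z}{1-z}\Big)^x\Big((1-z)E_n(z)-\frac12\Big).
\]
\end{theorem}

For example, $E_3=\frac85+3z+4z^2+4z^3+\cdots$, and the formula gives $22x^3+42x^2+41x$.

\begin{proof}
For a Laurent series $K$ in $z$, write $\langle K\rangle=[z^0]\big(\frac{1+z}{1-z}\big)^xK$. This vanishes if $K=O(z)$. Let $q=(1-z)^2/(4z)$. The substitution $y=1/q$, for which $1+y=\big(\frac{1+z}{1-z}\big)^2$, gives
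\[
\binom{\frac{x-1}2}{r}=\operatorname*{Res}_{y=0}\,(1+y)^{\frac{x-1}{2}}\,\frac{dy}{y^{r+1}}=\langle q^r\rangle .
\]
By~\eqref{eq:HZ}, we also have $O_n(x-1)-O_n(x)=-(2n-1)!!\,\langle z^{-n}/(1+z)\rangle$. Put
\[
b_r=\binom{n-\frac12}{n-r},\qquad
s_r=\sum_{k=0}^n2^{-k}\binom{k+r-1}{k}=[t^n]\frac{(1-t/2)^{-r}}{1-t} .
\]
Then $b_0=4^{-n}\binom{2n}n$ and $(2n-1)!!=2^nn!\,b_0$. Subtracting $O_n(x)$ from~\eqref{eq:GJ}, we get
\[
\sum_hu_h(n)x^v=(2n-1)!!\,\langle K\rangle,\qquad
K=H-\frac{z^{-n}}{1+z},\qquad H=\frac{2^n}{b_0}\sum_{r=0}^nb_rs_rq^r .
\]
It remains to show that $K=z^{-n}V+O(z)$, where $V=(1-z)E_n-\frac12$. We compare the two sides by means of the operator
\[
\cD=(1+2q)\frac{d}{dq}-\frac1{2q}-2n=-\frac{2z(1+z^2)}{1-z^2}\frac d{dz}-\frac{2z}{(1-z)^2}-2n .
\]

We have $\cD q^r=2(r-n)q^r+(r-\frac12)q^{r-1}$, and
\[
(r+\tfrac12)b_{r+1}=(n-r)b_r,\qquad s_{r+1}=2s_r-2^{-n}\binom{n+r}{n}.
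\]
The second relation comes from writing $1-t/2=\frac12+\frac12(1-t)$. Hence
\[
\cD H=-\sum_{r=0}^{n-1}(n-r)\frac{b_r}{b_0}\binom{n+r}{n}q^r+O(z)
=-\Big(1+2q\frac d{dq}\Big)\sum_{r=0}^{n-1}\binom{n+r}{2r+1}(4q)^r+O(z).
\]
The last sum equals
\[
[t^n]\frac{t}{(1-t)^2-4qt}=[t^n]\frac{t}{(1-tz)(1-t/z)}=\frac{z^{1-n}-z^{1+n}}{1-z^2}.
\]
Since $q\frac d{dq}=-\frac{z(1-z)}{1+z}\frac d{dz}$, differentiation gives
\begin{align*}
\cD H&=-z^{1-n}\Big(\frac{2n}{(1+z)^2}-\frac{1-z}{(1+z)^3}\Big)+O(z),\\
\cD\frac{z^{-n}}{1+z}&=z^{1-n}\Big(\frac{4nz}{(1-z)(1+z)^2}+\frac{2(1+z^2)}{(1-z)(1+z)^3}-\frac{2}{(1-z)^2(1+z)}\Big).
\end{align*}
Subtracting, we find
\begin{equation}\label{eq:DK}
\cD K=-\frac{2z^{1-n}}{1-z^2}\Big(n-\frac{1+z}{2(1-z)}\Big)+O(z).
\end{equation}
On the other hand,
\[
\cD(z^{-n}V)=-\frac{2z^{1-n}}{1-z^2}\Big((1+z^2)V'-2nzV+\frac{1+z}{1-z}V\Big),
\]
and by~\eqref{eq:E} this bracket equals the one in~\eqref{eq:DK}. So $\Delta=K-z^{-n}V$ satisfies $\cD\Delta=O(z)$.

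A fair coin shows $n$ heads before $n$ tails with probability $\sum_{k<n}2^{-k-n}\binom{k+n-1}k=\frac12$. Therefore $s_n=2^{n-1}(1+b_0)$, and
\[
[z^{-n}]K=\frac{s_n}{2^nb_0}-1=\frac1{2b_0}-\frac12=V(0).
\]
Thus $\Delta=O(z^{1-n})$. As $\cD z^{-r}=2(r-n)z^{-r}+O(z^{1-r})$, a leading term of $\Delta$ in $z^{-r}$ with $0\le r<n$ would contradict $\cD\Delta=O(z)$. Hence $\Delta=O(z)$.
\end{proof}

\subsection{The asymptotic number of maps, uniformly in the type}

\begin{theorem}\label{thm:asympt}
As $n\to\infty$, uniformly over $h\in\{\frac12,1,\ldots,\frac n2\}$,
\[
u_h(n)\sim C_h\,S(\nu)\,\frac{4^n\,n!}{v!}\;\frac{a(\zeta)^v}{\zeta^{n}\,\sigma\sqrt{1+\zeta}},
\qquad\text{where}\quad C_h=\rho_h\,\frac{\sqrt{2\pi}\,(h/e)^h}{\Gamma(h+\frac12)} .
\]
\end{theorem}

The factors $C_h$ and $S(\nu)$ account for the two ends of the range. Away from the ends, they tend to $1$ and to $1/\sqrt{2\pi}$.

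Let $\gamma$ be the contour that follows the imaginary axis from $-i\infty$ to $-i\zeta$, then the right half of the circle $|w|=\zeta$, and then the imaginary axis from $i\zeta$ to $i\infty$. For $g$ equal to $g_0(w)=1$ or to $g_1(w)=w/\sqrt{1+w}$, set
\[
J(g)=\frac1{2\pi i}\int_\gamma g(w)\,\frac{a(w)^v}{w^{N+1}}\,dw .
\]
The following estimate is proved in Section~\ref{sec:integral}.

\begin{proposition}\label{prop:J}
Along any sequence of pairs $(n,h)$ with $h\to\infty$ and $h\le n/2$, we have
\[
J(g)\sim g(\zeta)\,M\,\frac{S(\nu)}{\sigma}\quad\text{for }g\in\{g_0,g_1\},
\qquad\text{and}\qquad
\Big(1+\frac{\zeta^2}4\Big)^{-n}=o\Big(\frac{S(\nu)}\sigma\Big).
\]
\end{proposition}

The link with maps is given by the next lemma.

\begin{lemma}\label{lem:reduce}
Uniformly for $1\le h\le n/2$,
\[
u_h(n)=\frac{4^nn!}{v!}\Big(J(g_1)+O\big(\zeta M(1+\zeta^2/4)^{-n}\big)\Big).
\]
\end{lemma}

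\begin{proof}
For real $z>0$, the substitution $t=(1+z^2)/(1+s^2)$ gives
\[
E_n(-z)=\frac n2\int_0^1\frac{t^{n-1}\,dt}{\sqrt{1+z^2-t}} .
\]
By analytic continuation, this holds for $|z|<1$ and $\re z>0$. Let $t_0=|1+z^2|$, so that $|1+z^2-t|\ge|t_0-t|$. Splitting the integral according to whether $|t-t_0|\le1/n$, we get $|E_n(-z)|\le\frac52\sqrt n$. Also, the definition of $E_n$ gives $E_n(z)+E_n(-z)=(1+z^2)^{n-1/2}/b_0$. Hence, uniformly for $|z|<1$ with $\re z\neq0$,
\begin{equation}\label{eq:split}
(1-z)E_n(z)-\frac12=\mathbf 1_{\re z>0}\,\frac{(1-z)(1+z^2)^{n-1/2}}{b_0}+O(\sqrt n).
\end{equation}

The map $w=2z/(1+z^2)$ sends the unit disc conformally onto the domain of $a$. It satisfies
\[
\log\frac{1+z}{1-z}=a(w),\qquad \frac{1-z}{\sqrt{1+z^2}}\,\frac{dz}z=\frac1{\sqrt{1+w}}\,\frac{dw}w .
\]
Let $R\in(\zeta/2,1)$ be the preimage of $\zeta$. Extract the coefficient of $x^v$ in Theorem~\ref{thm:exact}, and apply Cauchy's formula on $|z|=R$. Since $\log\frac{1+z}{1-z}$ has nonnegative coefficients, the error term of~\eqref{eq:split} contributes
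\[
O\Big(\frac{(2n-1)!!}{v!}\sqrt n\,\alpha^vR^{-n}\Big)=O\Big(\frac{4^nn!}{v!}\,\zeta M\,(1+R^2)^{-n}\Big).
\]
The main term contributes $4^nn!/v!$ times the integral defining $J(g_1)$, taken along the image of the right half-circle. This image runs from $-iy$ to $iy$, with $y=\zeta/\sqrt{1-\zeta^2}$. It can be deformed to the part of $\gamma$ between these two points.

On the rest of $\gamma$ we have $|a(it)|=\arctan|t|\le|t|$ and $|g_1(it)|\le|t|$. So this rest contributes to $J(g_1)$ at most
\[
\int_y^\infty t^{-2h}\,dt\le y^{1-2h}=\zeta M\,(\zeta/\alpha)^v\,(\zeta/y)^{2h-1}.
\]
Both $\alpha/\zeta$ and $y/\zeta$ exceed $1+\zeta^2/4$, and $v+2h-1=n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asympt}]
It suffices to prove the equivalence along sequences for which $h$ is constant or tends to infinity. If $h\to\infty$, then $C_h\to1$, and the result follows from Lemma~\ref{lem:reduce} and Proposition~\ref{prop:J}. If $h$ is constant, then~\eqref{eq:mu} and~\eqref{eq:param} give
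\[
\zeta^2\sim3h/n,\qquad\sigma^2\to4h,\qquad(\alpha/\zeta)^v\to e^h,\qquad\nu\to\infty .
\]
As $n!/v!\sim n^{2h-1}$, the right-hand side of the theorem is then equivalent to that of~\eqref{eq:BC}.
\end{proof}

\begin{corollary}\label{cor:ratio}
If $h\to\infty$ through integers and $n\ge2h$, then
\[
\frac{u_h(n)}{o_h(n)}\sim4^h\,\sqrt{\pi n}\;\frac{\zeta}{2\sqrt{1+\zeta}} .
\]
In particular, this ratio is of order $4^h\sqrt h$.
\end{corollary}

\begin{proof}
The function $a(w)^vw^{-N}$ is even. Adding the integrals along $\gamma$ and along its image under $w\mapsto-w$ therefore gives $[w^N]a(w)^v=2J(g_0)$. By~\eqref{eq:HZ}, $o_h(n)=(2n-1)!!\,2^vJ(g_0)/v!$. Now apply Proposition~\ref{prop:J}, Theorem~\ref{thm:asympt} and $1/b_0\sim\sqrt{\pi n}$. Finally, $2h/N=1-1/\mu(\zeta)$ is of order $\zeta^2$, uniformly in $\zeta\in(0,1)$.
\end{proof}

\subsection{The local limit}

For $\theta\in[0,\frac12)$, let $\zeta_\theta\in[0,1)$ be the solution of $\mu(\zeta_\theta)=1/(1-2\theta)$. Set
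\[
\xi=\frac{1-\zeta_\theta}2,\qquad\lambda=\xi(1-\xi)=\frac{1-\zeta_\theta^2}{4}.
\]
Let $T_\xi$ be the plane Galton--Watson tree in which a vertex has $j$ children with probability $\xi(1-\xi)^j$, conditioned to be infinite. For $\xi=\frac12$, this means Kesten's tree~\cite{Ke}.

If a ball around the root vertex of a map is a tree, the local orientation at the root propagates along its edges and turns it into a plane tree.

\begin{theorem}\label{thm:local}
Let $h=h_n\ge\frac12$ satisfy $h/n\to\theta\in[0,\frac12)$. Let $\mathfrak m_n$ be a uniform non-orientable unicellular map of type $h$ with $n$ edges. For every $r$, the ball of radius $r$ around the root vertex of $\mathfrak m_n$ is a tree with probability tending to $1$, and it converges in distribution to the ball of radius $r$ of $T_\xi$.
\end{theorem}

The proof uses Theorem~\ref{thm:asympt} only through three ratios.

\begin{lemma}\label{lem:ratios}
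Under the hypotheses of Theorem~\ref{thm:local},
\[
\frac{u_h(n-1)}{u_h(n)}\to\lambda,\qquad
\frac{f_{h-1/2}(n-1)}{u_h(n)}=O\Big(\frac1n\Big),\qquad
\frac{f_{h-1}(n-1)}{u_h(n)}=O\Big(\frac1{n^2}\Big).
\]
\end{lemma}

\begin{proof}
We may again assume that $h$ is constant or tends to infinity. In the first case $\lambda=\frac14$. The claims then follow from~\eqref{eq:BC} and from the bound $o_h(n)=O(n^{3h-3/2}4^n)$, which is a consequence of~\eqref{eq:HZ}.

Let $h\to\infty$. Fix $j\in\{0,1,2\}$, and mark with a prime the parameters of the pair $(n-1,h-j/2)$, so that $v'=v-1+j$. Since $2h'/v'\sim2h/v\to2\theta/(1-2\theta)$, equations~\eqref{eq:mu} and~\eqref{eq:param} give $\zeta'\sim\zeta$, $\zeta\to\zeta_\theta$, $\sigma'\sim\sigma$ and $\nu,\nu'\to\infty$. By Theorem~\ref{thm:asympt},
\[
\frac{u_{h'}(n-1)}{u_h(n)}\sim\frac{v!}{4n\,v'!}\cdot\frac{M'}{M}.
\]
The numbers $M'$ and $M$ are the minima of two functions whose quotient is $w\,a(w)^{j-1}$. Hence
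\[
\zeta'a(\zeta')^{j-1}\le M'/M\le\zeta\,a(\zeta)^{j-1}.
\]
For $j=0$, the ratio is therefore equivalent to $v\zeta/(4n\alpha)\sim(1-\zeta^2)/4$, which tends to $\lambda$. For $j=1,2$ it is $O(n^{-j})$, and the orientable maps are negligible by Corollary~\ref{cor:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $D_{n}$ be the degree of the root vertex of a uniform non-orientable unicellular map with $n$ edges. Throughout, the type is $h$, also when $n$ is shifted by a constant.

\emph{Loops.} Fix $d\ge1$, and consider a map whose root vertex has degree $d$ and whose root edge is a loop. In the polygon, shrink the two sides forming this edge to points. This gives a gluing of a $(2n-2)$-gon, and only the root vertex is affected.

If the loop is two-sided, that vertex splits in two, and the new map has type $h-1$. If the loop is one-sided, the vertex remains a single vertex, of degree less than $d$. The new map then has type $h-\frac12$, and the second shrunk side lies in a corner of its root vertex. The original gluing is determined by the new one, the position of the second side and the way the two sides were glued. So there are at most $4n\,f_{h-1}(n-1)+4d\,f_{h-1/2}(n-1)$ such maps. By Lemma~\ref{lem:ratios}, this is $o(u_h(n))$.

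\emph{The root degree.} Now consider the maps of root degree $d$ whose root edge is not a loop. Contracting this edge preserves the surface. It is a bijection onto the maps with $n-1$ edges and root degree at least $d-1$. Therefore
\[
\PP(D_n=d)=\lambda\,\PP(D_{n-1}\ge d-1)+o(1).
\]
By induction on $d$, along every sequence with $h/n\to\theta$, the probability $\PP(D_n\ge d)$ has a limit $Q_d$. These limits satisfy $Q_0=Q_1=1$ and $Q_{d+1}=Q_d-\lambda Q_{d-1}$. Thus
\[
Q_d=\sum_{i=0}^d\xi^i(1-\xi)^{d-i}\qquad\text{and}\qquad\PP(D_n=d)\to\lambda Q_{d-1}.
\]

\emph{Balls.} We reduce to the root degree by a contraction, as in~\cite{ACCR}. Let $t$ be a plane tree of height $s\ge1$, with $k$ edges and with $d$ vertices at height $s$. Delete these $d$ vertices, keeping their edges as dangling half-edges. Let $A_t$ be the event that the resulting pattern occurs at the root of $\mathfrak m_n$, with distinct vertices, and with the same degrees and cyclic orders. For distinct trees of height $s$, these events are disjoint.

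Contracting the $k-d$ full edges of the pattern is a bijection from $A_t$ onto the non-orientable unicellular maps of type $h$ with $n-k+d$ edges and root degree $d$. Hence
\[
\PP(A_t)\to\lambda^{k-d+1}Q_{d-1}.
\]
This limit is the probability that the ball of radius $s$ of $T_\xi$ equals $t$. Indeed, for $\xi<\frac12$ the extinction probability is $p=\xi/(1-\xi)$, and
\[
\xi^{k+1-d}(1-\xi)^k\,\frac{1-p^d}{1-p}=\lambda^{k-d+1}Q_{d-1}.
\]
For $\xi=\frac12$ the same holds with $d$ in place of the fraction.

In particular, the limits add up to $1$ over the trees of height $s$. Take $s=r+2$. On $A_t$, the ball of radius $r$ of $\mathfrak m_n$ is that of $t$, and the theorem follows.
\end{proof}

\section{The estimate of the contour integral}\label{sec:integral}

In this section we prove Proposition~\ref{prop:J}. The tools are the saddle-point method and Hankel's formula; see~\cite{FS}. The last case is treated in the manner of Hwang's analysis of Stirling numbers~\cite{Hw}.

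Passing to a subsequence, we may assume that $\zeta\to\zeta_0\in[0,1]$ and $\nu\to\nu_0\in[0,\infty]$. If $\zeta_0<1$, then $\nu_0=\infty$. If $\zeta_0=1$, put $\delta=1-\zeta$. In that case $\alpha\to\infty$ and $N/v=\mu(\zeta)=o(1/\delta)$, so~\eqref{eq:param} gives
\begin{equation}\label{eq:near1}
\nu\sim N\delta,\qquad\sigma^2\sim\frac N\delta\sim\frac{\nu}{\delta^2}\sim\frac{N^2}\nu .
\end{equation}

Both functions $g$ satisfy $|g(\pm it)|\le2g(\zeta)t/\zeta$ for $t\ge\zeta$. The two rays of $\gamma$ therefore contribute $O(g(\zeta)\zeta^{-2h})$ to $J(g)$. With $\chi(\varphi)=a(\zeta e^{i\varphi})/\alpha$, we obtain
\begin{equation}\label{eq:arc}
\frac{J(g)}{g(\zeta)M}=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\frac{g(\zeta e^{i\varphi})}{g(\zeta)}\,\chi(\varphi)^ve^{-iN\varphi}\,d\varphi+O\big((\zeta/\alpha)^v\big).
\end{equation}
The quotient $g(\zeta e^{i\varphi})/g(\zeta)$ has modulus at most $2$, and it tends to $1$ as $\varphi\to0$, uniformly in $\zeta$. By the definitions of $\zeta$ and $\sigma$, the Taylor expansion of $v\log\chi(\varphi)-iN\varphi$ begins with $-\sigma^2\varphi^2/2$.

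\medskip\noindent\textbf{Case 1: $\zeta_0<1$.}
By~\eqref{eq:mu}, the quantities $h$, $\sigma^2$ and $v\zeta^2$ have the same order, so $\sigma\to\infty$. Both $(\zeta/\alpha)^v$ and $(1+\zeta^2/4)^{-n}$ are at most $e^{-c\sigma^2}$ for some $c>0$, and hence are $o(1/\sigma)$.

The function $\log(a(w)/w)$ is even and analytic in the unit disc. So the third derivative of $v\log\chi$ is $O(v\zeta^2)=O(\sigma^2)$. At $\varphi=y/\sigma$ with $y$ fixed, the integrand of~\eqref{eq:arc} thus tends to $e^{-y^2/2}$.

For the domination, let $p_k=\zeta^k/(k\alpha)$ for odd $k$. For $|\varphi|\le\pi/2$,
\[
1-|\chi(\varphi)|^2=\sum_{j,k}p_jp_k\big(1-\cos((j-k)\varphi)\big)\ge2p_1p_3(1-\cos2\varphi)\ge c'\zeta^2\varphi^2
\]
with $c'>0$. Hence $|\chi(y/\sigma)|^v\le e^{-c''y^2}$ with $c''>0$. By dominated convergence, the right-hand side of~\eqref{eq:arc} is equivalent to $1/(\sigma\sqrt{2\pi})$, that is, to $S(\nu)/\sigma$.

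\medskip\noindent\textbf{Case 2: $\zeta_0=1$ and $\nu_0=\infty$.}
By~\eqref{eq:near1}, $\sigma\to\infty$ and $\sigma=o(N)$. This proves the second assertion of the proposition. Also $\sigma=O(\sqrt\nu\,e^{2\alpha})$, while $(\zeta/\alpha)^v\le e^{-v}=e^{-2\alpha\nu}$ for large $n$. So the error term in~\eqref{eq:arc} is $o(1/\sigma)$.

For $|\varphi|\le\delta$, we have $a(\zeta e^{i\varphi})=\alpha+O(1)$, and its $k$-th derivative in $\varphi$ is $O(\delta^{-k})$ for $k=1,2,3$. The third derivative of $v\log\chi$ is thus $O(\nu/\delta^3)=O(\sigma^3/\sqrt\nu)$ in this range. Since $\sigma\delta\to\infty$, the integrand at $\varphi=y/\sigma$ again tends to $e^{-y^2/2}$.

For the domination, let $w=\zeta e^{i\varphi}$ with $|\varphi|\le\pi/2$ and $\zeta\ge\frac12$. Set
\[
\Lambda=\log\frac{|1-w|^2}{\delta^2}\ \ge\ \log\Big(1+\frac{\varphi^2}{4\delta^2}\Big).
\]
Then $0\le\re a(w)\le\alpha-\Lambda/4$. Moreover $|\im a(w)|\le\min(\pi/4,|\varphi|/\delta)$, so $(\im a(w))^2=O(\Lambda)$. For large $n$, it follows that
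\[
|\chi(\varphi)|^2\le1-\frac{\Lambda}{5\alpha},\qquad\text{whence}\qquad|\chi(\varphi)|^v\le e^{-\nu\Lambda/5}.
\]
By~\eqref{eq:near1} and Bernoulli's inequality, for large $n$,
\[
|\chi(y/\sigma)|^v\le\Big(1+\frac{y^2}{5\nu}\Big)^{-\nu/5}\le\Big(1+\frac{y^2}{25}\Big)^{-1}.
\]
We conclude by dominated convergence, as in Case~1.

\medskip\noindent\textbf{Case 3: $\nu_0<\infty$.}
Here $\zeta_0=1$ and $\delta=O(1/n)$. Put $\ell=\frac12\log(2N)$ and $\beta=v/(2\ell)$. By~\eqref{eq:param},
\[
2\alpha=2\ell-\log\nu+\log\frac{(1+\zeta)^2}{4\zeta}=2\ell-\log\nu+O(\delta^2).
\]
Since $2\alpha\nu=v\ge1$, this forces $\nu\ge1/(2\log n)$ for large $n$. Consequently
\[
\beta\sim\nu,\qquad(\alpha/\ell)^v\sim\nu^{-\nu},\qquad\zeta^{-N}\sim e^\nu .
\]
Together with~\eqref{eq:near1}, these relations give
\begin{equation}\label{eq:target}
g(\zeta)\,M\,\frac{S(\nu)}\sigma\sim\frac{g(1)\,\ell^v\,\beta}{N\,\Gamma(1+\nu_0)} .
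\end{equation}
Moreover $S(\nu)/\sigma$ is of order $\nu/N$, which proves the second assertion of the proposition.

We now deform $\gamma$ within the right half-plane slit along $[1,\infty)$. This is allowed because $a$ is bounded at infinity. The new contour is $w=1+y/N$, where $y$ follows the contour $\mathcal H$ that comes from $+\infty$ below the real axis, turns clockwise along $|y|=1$, and returns to $+\infty$ above the real axis. On it,
\[
2a(w)=2\ell+\omega,\qquad\omega=\log\frac{1+w}2-\log(-y).
\]
The integral of $g(w)w^{-N-1}$ along this contour vanishes, since this function is analytic across the slit. Therefore
\[
J(g)=\frac{\ell^v\beta}{N}\cdot\frac1{2\pi i}\int_{\mathcal H}g(w)\,
\frac{(1+\omega/(2\ell))^v-1}{\beta}\,\Big(1+\frac yN\Big)^{-N-1}dy .
\]

The fraction in the integrand has modulus at most $|\omega|e^{\beta|\omega|}$, and $\omega=O(\log(2+|y|))$. So its product with $g(w)$ is bounded by a fixed polynomial in $|y|$. The last factor is bounded on $|y|=1$. For real $y\ge1$ it is at most $(1+y/m)^{-m}$, for any fixed $m\le N$. Dominated convergence therefore applies.

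By Hankel's formula $\frac1{2\pi i}\int_{\mathcal H}(-y)^{-s}e^{-y}dy=1/\Gamma(s)$, we get
\[
\frac{N\,J(g)}{\ell^v\beta}\longrightarrow\frac{g(1)}{2\pi i}\int_{\mathcal H}\frac{(-y)^{-\nu_0}-1}{\nu_0}\,e^{-y}\,dy=\frac{g(1)}{\Gamma(1+\nu_0)} .
\]
When $\nu_0=0$, the fraction is read as $-\log(-y)$, and the equality follows by differentiating Hankel's formula at $s=0$. Comparing with~\eqref{eq:target} completes the proof of Proposition~\ref{prop:J}.\qed

\begin{thebibliography}{EFLW25}

\bibitem[ACCR13]{ACCR} O.~Angel, G.~Chapuy, N.~Curien and G.~Ray. The local limit of unicellular maps in high genus. \emph{Electron. Commun. Probab.} 18 (2013), no.~86.

\bibitem[BC11]{BC} O.~Bernardi and G.~Chapuy. Counting unicellular maps on non-orientable surfaces. \emph{Adv. in Appl. Math.} 47 (2011), 259--275.

\bibitem[Ber12]{Be} O.~Bernardi. An analogue of the Harer--Zagier formula for unicellular maps on general surfaces. \emph{Adv. in Appl. Math.} 48 (2012), 164--180.

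\bibitem[CFF13]{CFF} G.~Chapuy, V.~F\'eray and \'E.~Fusy. A simple model of trees for unicellular maps. \emph{J. Combin. Theory Ser. A} 120 (2013), 2064--2092.

\bibitem[EFLW25]{EFLW} A.~Elvey Price, W.~Fang, B.~Louf and M.~Wallner. Bivariate asymptotics via random walks: application to large genus maps. Preprint, 2025.

\bibitem[FS09]{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem[GJ97]{GJ} I.~P. Goulden and D.~M. Jackson. Maps in locally orientable surfaces and integrals over real symmetric surfaces. \emph{Canad. J. Math.} 49 (1997), 865--882.

\bibitem[Hwa95]{Hw} H.-K. Hwang. Asymptotic expansions for the Stirling numbers of the first kind. \emph{J. Combin. Theory Ser. A} 71 (1995), 343--351.

\bibitem[HZ86]{HZ} J.~Harer and D.~Zagier. The Euler characteristic of the moduli space of curves. \emph{Invent. Math.} 85 (1986), 457--485.

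\bibitem[Kes86]{Ke} H.~Kesten. Subdiffusive behavior of random walk on a random cluster. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22 (1986), 425--487.

\bibitem[Led09]{Le} M.~Ledoux. A recursion formula for the moments of the Gaussian orthogonal ensemble. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 754--769.

\bibitem[WL72]{WL} T.~R.~S. Walsh and A.~B. Lehman. Counting rooted maps by genus.~I. \emph{J. Combin. Theory Ser. B} 13 (1972), 192--218.

\end{thebibliography}

\end{document}
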